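\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}

\title[Inversion of the geodesic X-ray transform]{Inversion of the geodesic X-ray transform with variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We invert the geodesic X-ray transform on an arbitrary simple surface by filtered back-projection and a geometrically convergent Neumann series. Such formulas were known only for curvature close to a constant. The series is that of Pestov and Uhlmann, taken on a suitable larger surface. For surfaces of revolution, no enlargement is needed. We also show that the error operator can have an arbitrarily large $L^2$ norm, even in non-positive curvature.
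\end{abstract}

\maketitle

\section{Introduction}
In travel time tomography, one records how long it takes waves to cross a body. To first order, a change of the speed changes those times by its integrals along the rays, and one would like to compute it from them. This leads to the geodesic X-ray transform. We refer to \cite{PSU} for the theory in two dimensions and for its history.

Let $(M,g)$ be a smooth compact oriented surface with boundary, with Gauss curvature $K$. We assume that it is simple: the boundary is strictly convex, every geodesic reaches it, and there are no conjugate points. The data are
\begin{equation}\label{I}
If(\gamma)=\int_\gamma f,
\end{equation}
where $\gamma$ runs over the oriented maximal geodesics. Mukhometov \cite{Mu} proved that they determine $f$. The question studied here is how to compute $f$ by an exact formula.

Pestov and Uhlmann \cite{PU1} found a filtered back-projection operator $A$ for which
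\begin{equation}\label{PU}
AI=\Id+W^2,
\end{equation}
with $W$ smoothing, and with $W=0$ when $K$ is constant. Krishnan \cite{Kr} showed that $\|W\|_{L^2}<1$ when $\d K$ is small enough, and then \eqref{PU} is solved by a Neumann series. More explicit bounds are given in \cite{MP}. Guillarmou and Monard \cite{GM} treated a neighborhood of the metrics of constant negative curvature, allowing trapping as well. The series has been implemented in \cite{Mo1}. All those convergence results are perturbative. For general curvature, the available formulas are approximate only, see also the discussion in \cite{Ri}. Least squares iterations do converge, by injectivity, but without a geometric rate on $L^2(M)$ because $I$ is compact; for a finite dimensional version, see \cite{As}. Monard \cite{Mo2} left open whether the need to invert $\Id+W^2$ confines this method, and the constructions based on it, to a proper subclass of the simple surfaces. Monard and Paternain \cite{MP} conjecture that $\Id+W^2$ is always injective.

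We show that the method applies to every simple surface. Our main result, Theorem~\ref{thm1}, says that $M$ is contained in a larger simple surface on which $W$ has spectral radius less than $1$. The data there are the given ones extended by zero, so this yields an exact reconstruction with no assumption on the curvature. In Section~\ref{sec_rev}, we prove that the spectral radius is less than $1$ on every simple surface of revolution, and that $\|W\|_{L^2}$ is nevertheless unbounded on that class. The conjecture in \cite{MP} is thus confirmed for those two families. We do not prove it for all $M$, and the reconstruction does not need it.

The idea comes from the work of Stefanov and Uhlmann \cite{SU} on thermoacoustic tomography. They modify time reversal so that its error is obtained from an orthogonal projection and therefore does not increase the energy. Then they rule out equality by a uniqueness theorem, and use compactness to get a norm less than $1$. We take the same three steps for the transport equation. The energy is $\|If\|^2$, orthogonality is gained by moving the filter to infinity, and the Pestov identity takes the place of unique continuation.

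\section{Arbitrary simple surfaces}\label{sec_main}
We begin with the notation of \cite{PSU}. On the unit circle bundle $SM$, let $X$ generate the geodesic flow $\varphi_t$, and let $V$ generate the rotations of the fibers. Then $X_\perp=[X,V]$ is the horizontal lift of $-v^\perp$, where $v^\perp$ is $v$ rotated by $\pi/2$, and
\begin{equation}\label{str}
[X_\perp,V]=-X,\qquad [X,X_\perp]=-KV.
\end{equation}
A solution of $Xw=0$ is called a first integral, and we view it as a function of the geodesic as well. Write $u=\sum u_k$ with $Vu_k=\i ku_k$, so that $u_0$ is the average over the fiber. The words even and odd refer to $v\mapsto -v$. The operators $\eta_\pm=(X\pm\i X_\perp)/2$ shift the mode $k$ by $\pm1$. On functions of $x$ alone, $\eta_-$ is $\bar\partial$ up to a non-vanishing factor. The Hilbert transform is defined by $Hu_k=-\i\sgn(k)u_k$. If $u$ is odd and $Xu=-f(x)$, comparing the modes gives
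\begin{equation}\label{H}
XHu=-(X_\perp u)_0,\qquad (X_\perp Hu)_0=-f.
\end{equation}

Let $u^f(x,v)$ be the integral of $f$ over the forward part of the geodesic $\gamma_{x,v}$. Denote its odd and even parts by $U_f$ and $\psi_f$. Then $XU_f=-f$ and $\psi_f=If/2$. Set
\begin{equation}\label{Ww}
Wf=(X_\perp U_f)_0,\qquad w_f=HU_f-U_{Wf}.
\end{equation}
By \eqref{H},
\begin{equation}\label{w}
Xw_f=0,\qquad -(X_\perp w_f)_0=f+W^2f.
\end{equation}

We need three known facts about simple surfaces, see \cite{PU1,PU2} and \cite[Chapters~5 and~9]{PSU}. If $f\in C^\infty(M)$, then $U_f\in C^\infty(SM)$. A first integral with a smooth restriction to $\partial SM$ is smooth on $SM$. Finally, $W$ has a smooth kernel on $M\times M$.

We will use a formula for that kernel. Along a unit speed geodesic $\gamma$, let $b(s,\cdot)$ be the solution of $b''+Kb=0$ that vanishes at $s$ and has derivative $1$ there. Then $Wf(x)=\frac1{2\pi}\int Q(x,y)f(y)\,\d y$, where, for $x=\gamma(0)$ and $y=\gamma(t)$, $t>0$,
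\begin{equation}\label{Q}
Q(x,y)=-\frac1{b(0,t)^3}\int_0^t \d K(\dot\gamma^\perp(s))\,b(0,s)\,b(s,t)^2\,\d s .
\end{equation}
Indeed, the Jacobi field $j(s)=b(s,t)/b(0,t)$ equals $1$ at $s=0$ and vanishes at $s=t$. Therefore $X_\perp-j'(0)V$ annihilates $f(\gamma_{x,v}(t))$. Integration by parts in $v$ shows that $Wf(x)$ is the fiber average of $-\int V(j'(0))f(\gamma_{x,v}(t))\,\d t$. Varying the Jacobi equation gives $V(j'(0))=\int_0^t b(0,s)\,\d K(\dot\gamma^\perp)\,j^2\,\d s$. Since $\d y=b(0,t)\,\d t\,\d v$, we get \eqref{Q}.

The operator $A$ in \eqref{PU} acts as follows. Given a function $h$ of the geodesic, define $\tilde h$ on $\partial SM$ to be $h/2$ at the entry vectors and $-h/2$ at the exit ones. Let $w(\gamma)$ be the mean of the values of $H\tilde h$ at the two ends of $\gamma$, and set
\begin{equation}\label{A}
Ah=-(X_\perp w)_0 .
\end{equation}
If $h=If$, then $\tilde h=U_f|_{\partial SM}$. Since $U_{Wf}$ takes opposite values at the two ends, $w=w_f$, and \eqref{PU} follows from \eqref{w}. The map $AI$ is continuous from $L^2$ to $H^{-1}$, hence \eqref{PU} holds on $L^2(M)$.

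On $\partial SM$, let $s$ be the arc length, let $\theta$ be the angle from the outer normal to $v$, and set $\mu=\cos\theta$. In the decomposition
\begin{equation}\label{dec}
HU_f=U_{Wf}+w_f,
\end{equation}
the first term on the right changes sign between the ends of each geodesic, and the second one does not. They are therefore orthogonal for the measure $|\mu|\,\d s\,\d\theta$, which the flow preserves. On the other hand, $H$ is unitary on odd functions for the measure $\d s\,\d\theta$. If the two measures were equal, \eqref{dec} would say that $W$ does not increase $\|If\|$. We will make them equal in the limit by moving the boundary far away. Seen from there, the geodesics that carry the data are almost normal to it.

To do this, we need an extension of $M$ that does not create conjugate points.

\begin{proposition}\label{pr_ext}
After $g$ is multiplied by a constant, $M$ embeds isometrically in a complete simply connected surface $N$ with the following properties, where $\rho=\dist(\cdot,M)$ and $M_R=\{\rho\le R\}$.

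(a) $N\setminus M=(0,\infty)\times\partial M$, with metric $\d\rho^2+G^2\d s^2$. Moreover, $k:=G_\rho/G\ge k_*>0$, and $K=-1$ for $\rho\ge1$.

(b) There is $c>0$ so that for $R\ge3$, on every maximal geodesic segment in $M_R$,
\begin{equation}\label{index}
\int\big(|y'|^2-K|y|^2\big)\,\d t\ge c\int|y|^2\,\d t,\qquad \forall y\in H^1.
\end{equation}
\end{proposition}

No boundary conditions are imposed on $y$. Extensions of this kind are due to Chen, Erchenko and Gogolev \cite{CEG}, see also \cite{Bo}. We give a direct construction in Appendix~\ref{app_ext}. Scaling the metric does not change $W$.

The surfaces $M_R$, $R\ge3$, are simple by (a) and (b). Let $A_R$ and $W_R$ be the corresponding operators. Until the end of this section, $W$ stands for the operator on $N$ with kernel \eqref{Q}; then $W_R$ has the same kernel, restricted to $M_R\times M_R$. A geodesic of $N$ meets $M$ in at most one segment. Thus for $f\in L^2(M)$, extended by zero, the data on $M$ determine those on $M_R$. Introduce the spaces
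\[
\B=e^{-\rho}L^\infty(N),\qquad
\E=\big\{f\in C^1(N);\ \sup e^{2\rho}(|f|+|\nabla f|)<\infty\big\}.
\]
Let $\G$ be the space of oriented geodesics of $N$, and let $\G_R$ consist of those meeting $M_R$. The Liouville measure on $\G_R$ is $|\mu|\,\d s\,\d\theta$, taken at either end of the segment in $M_R$. We write $\|\cdot\|_\G$ for the corresponding $L^2$ norm.

\begin{theorem}\label{thm1}
Let $M$ be a simple surface, and let $N$ be as above. Then $W$ is compact on $\B$, its spectral radius $r$ satisfies $r<1$, and
\begin{equation}\label{contr}
\|IWf\|_\G\le r\|If\|_\G,\qquad \forall f\in\E.
\end{equation}
If $r<r_1<1$, then $W_R$ has spectral radius less than $r_1$ on $L^2(M_R)$ for all large $R$. For those $R$, the operator $\Id+W_R^2$ is invertible, and every $f\in L^2(M)$ is given by
\begin{equation}\label{series}
f=\sum_{m=0}^\infty(-W_R^2)^mA_Rh,\qquad h:=If.
\end{equation}
\end{theorem}

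\begin{proof}
We use two lemmas, proved at the end of the section. In them, constants depend on $N$ only. The angle $\theta$ is measured from $\nabla\rho$, and $d=d(\gamma)$ is the minimum of $\rho$ on $\gamma$.

\begin{lemma}\label{lem_geo}
(a) For $s<t$, we have $b(s,t)\asymp\sinh(t-s)$ and $|\partial_sb|+|\partial_tb|\lesssim\cosh(t-s)$.

(b) If $\rho(\gamma(t_0))=d$, then $\rho(\gamma(t))\ge d+|t-t_0|-C$. If $x\notin M$ and $\cos\theta\ge0$, then $\rho(\gamma_{x,v}(t))\ge\rho(x)+t-C$ for $t\ge0$.

(c) For $R\ge3$, the length of $\partial M_R$ is comparable to $e^R$. On $\partial SM_R$, we have $e^{-d}\lesssim 1/p$, where $p:=1+e^R|\sin\theta|$.
\end{lemma}

\begin{lemma}\label{lem_W}
$W:\B\to\E$ is bounded.
\end{lemma}

By Lemma~\ref{lem_W} and the Arzel\`a--Ascoli theorem, $W$ is compact on $\B$.

We first describe the behavior at infinity. Let $f\in\E$; constants may now depend on $f$. Jacobi fields grow at most like $e^{|t|}$ by Lemma~\ref{lem_geo}(a), so $u^f\in C^1(SN)$. The derivation of \eqref{Q} applies to such $f$, and \eqref{Ww}, \eqref{w} remain valid. The function $w_f$ is continuous, because the Fourier series of the $C^1$ function $U_f$ converges absolutely and locally uniformly. We claim that on $\partial SM_R$,
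\begin{gather}
|\psi_f|\lesssim p^{-2},\qquad |\nabla\psi_f|\lesssim e^Rp^{-3},\label{e1}\\
|U_f\pm\psi_f|+|\nabla(U_f\pm\psi_f)|\lesssim e^{-2R}\quad\text{when }\pm\mu\ge0,\label{e2}
\end{gather}
where $\nabla$ is the gradient on $SN$ in the Sasaki metric. To see this, let $t_0$ be as in Lemma~\ref{lem_geo}(b) for $\gamma_{x,v}$. Then $|t_0|\le R-d+C$ and $|\psi_f|\lesssim e^{-2d}$. Also,
\[
|\nabla\psi_f|\lesssim\int e^{|t|}e^{-2d-2|t-t_0|}\,\d t\lesssim e^{R-3d}.
\]
Lemma~\ref{lem_geo}(c) now gives \eqref{e1}. Next, $U_f\pm\psi_f=\pm u^f(x,\pm v)$, and in \eqref{e2} the vector $\pm v$ points outwards. The left side is therefore at most $C\int_0^\infty e^te^{-2(R+t)}\,\d t$, as claimed.

We turn to the energy inequality. Denote the norm and the inner product in $L^2(\partial SM_R;\d s\,\d\theta)$ by $\|\cdot\|_R$ and $(\cdot,\cdot)_R$. For any continuous first integral $F$,
\begin{equation}\label{flux}
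\int_{\partial SM_R}\mu F=0,\qquad \int_{\partial SM_R}|\mu|F=2\int_{\G_R}F.
\end{equation}
The integral of $p^{-2}$ over $\partial SM_R$ is bounded uniformly in $R$. For $f\in\B$, we have $|If|\lesssim e^{-d}\|f\|_\B$, and hence
\begin{equation}\label{IB}
\|If\|_\G\le C\|f\|_\B.
\end{equation}
Since $1-|\mu|\le\sin^2\theta\le e^{-2R}p^2$, estimates \eqref{e1} and \eqref{e2} imply, for $f\in\E$,
\begin{equation}\label{Umu}
\|U_f+\mu\psi_f\|_R\lesssim e^{-3R/2},\qquad
\int_{\partial SM_R}(|\mu|-\mu^2)|\psi_f|^2\lesssim e^{-R}.
\end{equation}
By \eqref{flux} and polarization,
\begin{equation}\label{lim}
\lim_{R\to\infty}(U_f,U_{f_1})_R=\tfrac12(If,If_1)_\G,\qquad f,f_1\in\E.
\end{equation}
Recall that $Wf\in\E$, and that $\|HU_f\|_R=\|U_f\|_R$. Then $\|w_f\|_R$ stays bounded by \eqref{dec}. The first identity in \eqref{flux} gives $(w_f,\mu\psi_{f_1})_R=0$, and by \eqref{Umu},
\begin{equation}\label{orth}
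\lim_{R\to\infty}(w_f,U_{f_1})_R=0.
\end{equation}
Taking $f_1=Wf$, we see that \eqref{dec} is orthogonal in the limit:
\[
\|U_f\|_R^2=\|U_{Wf}\|_R^2+\|w_f\|_R^2+o(1).
\]
Since $\|w_f\|_R^2\ge2\int_{\G_R}|w_f|^2$, it follows that
\begin{equation}\label{energy}
\|IWf\|_\G^2+4\|w_f\|_\G^2\le\|If\|_\G^2,\qquad f\in\E.
\end{equation}
Moreover, $(IWf,If_1)_\G=2\lim(HU_f,U_{f_1})_R$ by \eqref{lim} and \eqref{orth}. As $H$ is skew-adjoint,
\begin{equation}\label{skew}
(IWf,If_1)_\G=-(If,IWf_1)_\G.
\end{equation}

The next step is to exclude eigenvalues with $|\lambda|\ge1$. Let $Wf=\lambda f$ with such a $\lambda$ and with $f\in\B$. Then $f\in\E$, and $w_f=0$ by \eqref{energy}. Writing $U=U_f$ and $\psi=\psi_f$, we get $HU=\lambda U$. If $\lambda\ne\pm\i$, then $U=0$, and $f=-XU=0$. Since $W$ is real, it is enough to consider $\lambda=-\i$. Then $U$ has only modes $k\ge1$.

We will show that $\psi$ has only positive modes, too. A statement of this type on compact surfaces appears in \cite{SaU}. By \eqref{e2}, $\psi$ is close to $-\sgn(\mu)U$, and both are concentrated near $\theta=0,\pi$. We replace $\sgn\mu$ by a function with positive modes which agrees with it to second order there. Set
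\[
\sigma=\tfrac12\big(3e^{\i\theta}-e^{3\i\theta}\big),\qquad \Phi=\psi+\sigma U\quad\text{on }S(N\setminus M).
\]
When $\pm\mu\ge0$, we have $|1\mp\sigma|\lesssim\sin^2\theta$ and $|\nabla\sigma|\lesssim|\sin\theta|$, because $k$, and therefore $\nabla\theta$, is bounded. On the same set, $\Phi=(1\mp\sigma)\psi+\sigma(U\pm\psi)$. By \eqref{e1} and \eqref{e2},
\begin{equation}\label{Phi}
|\nabla\Phi|\lesssim|\sin\theta|\,p^{-2}+\sin^2\theta\,e^Rp^{-3}+e^{-2R}\lesssim e^{-R}\quad\text{on }\partial SM_R.
\end{equation}

Let $a=\sum_{k<0}\psi_k\in H^1_{\rm loc}(SN)$. Since $\psi$ is an even first integral,
\begin{equation}\label{Xa}
Xa=\eta_+\psi_{-2}=-\eta_-\psi_0 .
\end{equation}
This function has only the mode $-1$, so $|VXa|=|Xa|$. Outside $M$, the function $a$ is also the sum of the negative modes of $\Phi$, because $\sigma U$ has none. Let $T$ be the horizontal lift of a unit vector field tangent to the curves $\partial M_R$. It commutes with $V$, and hence with the projection onto the negative modes. The Pestov inequality, Proposition~\ref{pr_P}, and \eqref{Phi} give
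\[
c\|Va\|^2_{L^2(SM_R)}\le\|Ta\|_R\|Va\|_R\le\|T\Phi\|_R\|V\Phi\|_R\lesssim e^{-R}
\]
for almost every $R\ge3$. Thus $Va=0$, and then $a=0$.

Now $\psi_0$ is a holomorphic function on $N$ by \eqref{Xa}. It is $O(e^{-\rho})$ by \eqref{e1}, so it vanishes by the maximum principle. Santal\'o's formula, which applies since $f$ is integrable and $\psi$ is bounded, gives
\[
\tfrac12\|If\|_\G^2=\int_{SN}f\bar\psi=2\pi\int_Nf\bar\psi_0=0.
\]
Therefore $\psi=0$, and $|\nabla U|\lesssim e^{-2R}$ on $\partial SM_R$ by \eqref{e2}. Apply Proposition~\ref{pr_P} to $U$, for which $XU=-f$ and $VXU=0$. We get $\|f\|^2_{L^2(M_R)}\lesssim e^{-3R}$ for almost every $R$, so $f=0$. Since $W$ is compact, this proves that $r<1$.

To get \eqref{contr}, we use an argument of Lax \cite{Lax}. Set $n_m=\|IW^mf\|_\G$. By \eqref{skew}, $n_m^2\le n_{m-1}n_{m+1}$. If $n_0=0$, then $n_1=0$. Otherwise $n_1/n_0\le(n_m/n_0)^{1/m}$ for all $m\ge1$, and the upper limit of the right side is at most $r$ by \eqref{IB}.

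Finally, let $\chi_R$ be the characteristic function of $M_R$. By Lemma~\ref{lem_W},
\begin{equation}\label{cut}
\|W-\chi_RW\|_{\B\to\B}\lesssim e^{-R}.
\end{equation}
The spectral radius is upper semicontinuous, so that of $\chi_RW$ is less than $r_1$ for large $R$. An eigenfunction of the compact operator $W_R$ with a non-zero eigenvalue is smooth on $M_R$. Extended by zero, it is an eigenfunction of $\chi_RW$ in $\B$. This proves the statement about $W_R$, and \eqref{series} follows from \eqref{PU} on $M_R$.
\end{proof}

\begin{remark}
The kernel of $W_R$ is not needed to sum the series. Since $W_R^2=A_RI-\Id$, the partial sums are generated by $f_0=0$, $f_{m+1}=f_m+A_R(h-If_m)$. There is no step size to choose. The iterates are functions on $M_R$, and they should not be cut off to $M$.
\end{remark}

\begin{remark}
We have not estimated how large $R$ must be, but one can remove $R$ from the formula. For $f\in L^2(M)$, we have $Wf\in\B$ by the smoothness of $Q$ and by \eqref{Qest} below. Then $A_Rh=f+W_R^2f$ converges to $A_\infty h:=f+W^2f$ by \eqref{cut}, and
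\[
f=\sum_{m=0}^\infty(-W^2)^mA_\infty h.
\]
\end{remark}

The error after $m$ terms of \eqref{series} is $(-W_R^2)^mf$. Since $W_R$ is smoothing, we get the following.

\begin{corollary}\label{cor_est}
With $r_1$ and $R$ as in Theorem~\ref{thm1}, for every $l\ge0$ there is $C_l$ so that
\[
\|f-f_m\|_{C^l(M_R)}\le C_l\,r_1^{2m}\|f\|_{L^2(M)},\qquad m\ge1.
\]
\end{corollary}

We now supply the proofs that were postponed.

\begin{proof}[Proof of Lemma~\ref{lem_geo}]
Outside $M$, along a geodesic,
\[
\rho'=\cos\theta,\qquad \theta'=-k\sin\theta.
\]
If $\rho'(0)\ge0$, then $\rho'(t)\ge\tanh(k_*t)$ for $t\ge0$. This gives (b), because the time spent in $M$ is bounded.

For $\rho\ge1$, we have $G=c_1(s)e^\rho+c_2(s)e^{-\rho}$, with $c_1>0$ since $G$ and $G_\rho$ are positive. So $G\asymp e^\rho$ and $k=1+O(e^{-2\rho})$. Integrate $(\log|\sin\theta|)'=-k\rho'$ from the level $\max(d,1)$ to the level $R$. We get $e^R|\sin\theta|\lesssim e^d$, which proves (c).

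Part (a) is clear if $\gamma$ misses $M_3$. Otherwise, let $\gamma([0,L])$ be its segment in $M_3$, and let $y$ be the solution of $y''+Ky=0$ equal to $e^t$ for $t\le0$. Then
\[
\int_0^t(y'^2-Ky^2)=y(t)y'(t)-1.
\]
If $y$ had a zero in $[0,L]$, we could extend it by zero from that point on and contradict \eqref{index}. Thus $y>0$ on $[0,L]$, and $y'(L)>0$ by \eqref{index} again. Those segments form a compact family, and $K=-1$ outside them. Therefore $y\asymp e^t$ and $|y'|\lesssim y$ on $\R$, uniformly in $\gamma$. Now (a) follows from $b(s,t)=y(s)y(t)\int_s^ty^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_W}]
Since $\supp\d K\subset M_1$, both $Q(x,y)$ and $\nabla_xQ(x,y)$ vanish unless the segment from $x$ to $y$ meets $M_1$. We claim that
\begin{equation}\label{Qest}
|Q(x,y)|+|\nabla_xQ(x,y)|\lesssim\frac{e^{-\rho(x)}}{b(0,t)}.
\end{equation}
The values $s\in[0,t]$ with $\gamma(s)\in M_1$ form an interval $S$ of bounded length, on which $s\ge\rho(x)-1$. By Lemma~\ref{lem_geo}(a), the field $j(s)=b(s,t)/b(0,t)$ satisfies $j\lesssim e^{-s}$ and $|j'|\lesssim\coth t$. Hence \eqref{Q} gives
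\[
b(0,t)|Q|\lesssim\int_Se^{-2s}\sinh s\,\d s\lesssim e^{-\rho(x)}.
\]

If $x$ moves along $\gamma$, the derivative of $b(0,s)$ is $O(\cosh s)$, and the logarithmic derivative of $b(0,t)$ is $O(\coth t)$. If $x$ moves normally to $\gamma$, with $y$ fixed, the segment is displaced by $j\dot\gamma^\perp$, and its length does not change to first order. The variation $\delta K$ along it is bounded and supported in $S$. Therefore
\[
\delta b(s_1,s_2)=-\int_{s_1}^{s_2}\delta K(s)\,b(s_1,s)\,b(s,s_2)\,\d s=O\big(b(s_1,s_2)\big).
\]
The variation of $\d K(\dot\gamma^\perp)$ is supported in $S$ as well, and it is $O(|j|+|j'|)=O(\coth t)$. Since $\sinh s\coth t\le\cosh s$ for $s\le t$, in both cases we obtain $b(0,t)|\nabla_xQ|\lesssim\int_Se^{-2s}\cosh s\,\d s$. This proves \eqref{Qest}.

Let $\|f\|_\B\le1$. The kernel $Q$ is smooth, and \eqref{Qest} allows us to differentiate under the integral sign. In polar coordinates at $x$,
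\[
|Wf(x)|+|\nabla Wf(x)|\lesssim e^{-\rho(x)}\int_{\{v;\ d(\gamma_{x,v})\le1\}}\int_0^\infty e^{-\rho(\gamma_{x,v}(t))}\,\d t\,\d v.
\]
The inner integral is bounded by Lemma~\ref{lem_geo}(b). The set of those $v$ has measure $O(e^{-\rho(x)})$ by Lemma~\ref{lem_geo}(c).
\end{proof}

\section{Surfaces of revolution}\label{sec_rev}
In this section, $W$ is again the operator of the compact surface under consideration. Let $\alpha:\partial SM\to\partial SM$ be the scattering relation, which exchanges the entry and the exit vectors of each geodesic. It preserves $|\mu|\,\d s\,\d\theta$. It will preserve $\d s\,\d\theta$, too, provided that
\begin{equation}\label{angle}
\mu\circ\alpha=-\mu,
\end{equation}
i.e., provided that each geodesic meets the boundary at equal angles at its two ends. In that case, \eqref{dec} is orthogonal on $\partial SM$ itself, and we can expect no extension to be necessary. By Clairaut's relation, \eqref{angle} holds for every rotationally symmetric metric on a disk.

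\subsection{Convergence}
We have the following result, with no restriction on the size or the sign of $K$.

\begin{theorem}\label{thm2}
Let $M$ be simple and satisfy \eqref{angle}. Then the spectral radius of $W$ on $L^2(M)$ is less than $1$, and $f=\sum_{m\ge0}(-W^2)^mAIf$ for every $f\in L^2(M)$.
\end{theorem}

\begin{proof}
Let $Wf=\lambda f$ with $|\lambda|\ge1$. Then $f$ and $U=U_f$ are smooth. On $\partial SM$, we have $U\circ\alpha=-U$ and $w_f\circ\alpha=w_f$. By \eqref{dec},
\[
\|U\|^2=|\lambda|^2\|U\|^2+\|w_f\|^2\quad\text{in }L^2(\partial SM;\d s\,\d\theta).
\]
So $w_f=0$ on $\partial SM$, and hence on $SM$. As before, we may assume that $U$ has only modes $k\ge1$.

On $\partial SM$, the function $U$ vanishes where $\mu=0$, so $F=U/\mu$ is smooth and even. By \eqref{angle}, $F\circ\alpha=F$. Therefore $F$ extends to a smooth even first integral on $SM$. Let $\hat F(k)$ be its Fourier coefficients in $\theta$ at a boundary point. Since $F\cos\theta$ has no negative modes, $\hat F(0)=-\hat F(-2)=\hat F(-4)=\dots$, and all of them must vanish.

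Thus $a=\sum_{k<0}F_k$ vanishes on $\partial SM$, and $Xa=-\eta_-F_0$ as in \eqref{Xa}. The Pestov identity \eqref{P} reduces to $\|XVa\|^2-(KVa,Va)=0$. Since $Va$ vanishes on $\partial SM$ and there are no conjugate points, $Va=0$. Then $a=0$, so $F_0$ is holomorphic. It vanishes on $\partial M$, and hence everywhere. It follows that
\[
\int_{\partial SM}|U|^2=\int_{\partial SM}\mu U\bar F=\int_{SM}X(U\bar F)=-2\pi\int_Mf\bar F_0=0.
\]
Now \eqref{P} applied to $U$ gives $f=0$. Since $W$ is compact, the theorem follows.
\end{proof}

\subsection{The $L^2$ norm}
The earlier convergence proofs rest on the bound $\|W\|_{L^2}<1$. That bound is false in general, even for surfaces covered by Theorem~\ref{thm2}.

\begin{theorem}\label{thm3}
There is a complete rotationally symmetric metric on $\R^2$, with $K\le0$ and with $K$ compactly supported, so that on the disks $D_R$ of large radius $R$ about the origin,
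\[
\|W\|_{L^2(D_R)\to L^2(D_R)}\ge c\sqrt{\log R},\qquad c>0.
\]
\end{theorem}

\begin{proof}
Take the metric $\d r^2+G(r)^2\d\phi^2$, with $G$ smooth and convex, $G=r$ near $0$, and $G'=2$ for large $r$. Then $K\le0$, and the disks are simple. Outside a cap around the origin, the surface is the flat cone
\[
\d\varrho^2+\varrho^2\d\vartheta^2,\qquad \varrho\ge\delta,\quad \vartheta\in\R/4\pi\mathbf Z.
\]
By scaling, we can make $\delta$ as small as we like. Fix a smooth $h\ge0$ supported in $\{1<\varrho<2,\ |\vartheta-\pi|<1/2\}$ and equal to $1$ on $\{5/4\le\varrho\le7/4,\ |\vartheta-\pi|\le1/4\}$. Integrating by parts in \eqref{Ww} and reversing the geodesics, we get
\[
W^*h(y)=\frac1{2\pi}\int_{S_y}\int_0^\infty X_\perp h(\varphi_t(y,v))\,\d t\,\d v.
\]

Let $y=(\varrho,\vartheta)$, with $\varrho\ge10$ and $|\vartheta|\le1/10$. Parametrize $v$ by its angle $\beta$ with the direction to the origin, and set $\beta_0=\arcsin(\delta/\varrho)$. The rays with $|\beta|<\beta_0$ enter the cap. Each of them spends a bounded time in $\supp h$, because geodesics minimize length. Together, they contribute $O(\delta/\varrho)$.

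The other rays are straight lines in the cone. On one side of the cap, their angular coordinate stays in $(\vartheta-\pi,\vartheta]$, so they miss $\supp h$. On the other side, say for $\beta_0\le\beta\le\pi$, we use the Euclidean polar coordinates $(t,\beta)$ centered at $y$. There $X_\perp h=\pm t^{-1}\partial_\beta h$, and the double integral equals $\mp\int h(\gamma_0(t))\,t^{-1}\d t$, where $\gamma_0$ is the ray tangent to the cap. If $\delta$ is small, then $h(\gamma_0(t))=1$ on an interval of length at least $1/2$ on which $t\le2\varrho$. This term is therefore at least $1/(4\varrho)$ in absolute value.

Fixing $\delta$ small enough, we obtain $|W^*h(y)|\ge c/\varrho$ in the whole sector. Hence $\|W^*h\|^2_{L^2(D_R)}\ge c'\log R$ for large $R$.
\end{proof}

\section{The X-ray transform and integrating factors}
The inversion of the attenuated ray transform in \cite{SaU,Mo2} uses first integrals with a prescribed back-projection, and integrating factors with positive modes only. They are known to exist on every simple surface, but their explicit construction in \cite{Mo2} assumes that the Fredholm equations of \cite{PU1} are invertible. Both objects can be restricted from a larger surface to a smaller one. Theorem~\ref{thm1} therefore gives formulas for them with no such assumption.

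\begin{corollary}
Let $M$ be simple, and let $R$ be as in Theorem~\ref{thm1}. Let $q\in C^\infty(M)$, extended smoothly to $M_R$. On $M_R$, set
\[
f=\sum_{m=0}^\infty(-\i W_R)^mq,\qquad f'=-\sum_{m=0}^\infty(-W_R^2)^mq.
\]
Then $\omega=(\Id+\i H)U_f$ is smooth, has only modes $k\ge1$, and solves $X\omega=-q$. Moreover, $w_{f'}$ is a smooth first integral with $(X_\perp w_{f'})_0=q$.
\end{corollary}

Indeed, both series converge in $C^\infty(M_R)$. By \eqref{H}, $X\omega=-(\Id+\i W_R)f=-q$, and the second statement is \eqref{w}.

\appendix
\section{Extension of a simple surface}\label{app_ext}
We prove Proposition~\ref{pr_ext} here. The point is that a strongly negative curvature outside $M$ compensates for the missing boundary conditions in \eqref{index}.

\begin{proof}
Extend $g$ smoothly to a collar of $\partial M$. Let $(\rho,s)$ be normal coordinates there, and let $K_0$ be the curvature. Choose $\Lambda$ so that $|K_0|\le\Lambda$ on $M$ and on the collar. Let $k_0(s)$ be the curvature of $\partial M$, and set $k_*=\frac12\min k_0$.

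On a maximal geodesic segment $[0,\ell]$ of $M$, the first Dirichlet eigenvalue of $-\d^2/\d t^2-K$ is positive. It has a positive lower bound independent of the segment, by compactness for long segments, and by the Poincar\'e inequality for short ones. Write $y\in H^1$ as a linear function plus a function vanishing at both ends. The derivatives of the two are orthogonal, and we get
\begin{equation}\label{mid}
\int_0^\ell\big(|y'|^2-K|y|^2\big)\ge c_0\int_0^\ell|y|^2-C_0\big(|y(0)|^2+|y(\ell)|^2\big),
\end{equation}
with $c_0>0$ and $C_0$ depending on $M$ only.

Fix $\kappa\ge\max(16C_0,\sqrt{8\Lambda},k_*)$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $\rho\ge0$, set
\[
K=\chi(\rho/\eps)K_0-(1-\chi(\rho/\eps))\kappa^2,
\]
and solve $G_{\rho\rho}+KG=0$ with $G=1$, $G_\rho=k_0$ at $\rho=0$. The function $k=G_\rho/G$ satisfies $k_\rho=-k^2-K$. If $\eps\le1/\kappa$ is small enough, then $k\ge k_*$ on $[0,\eps]$. After that, $k$ moves monotonically towards $\kappa$. Thus $\d\rho^2+G^2\d s^2$ is a smooth complete extension of $g$, with $k\ge k_*$. On an outgoing geodesic, $\rho'\ge\tanh(k_*t)$. Decreasing $\eps$, we can therefore assume that such a geodesic leaves the collar $0\le\rho\le\eps$ within time $1/\kappa$.

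Consider a maximal segment in $M_R$, where $R\ge3/\kappa$. If it stays in $\rho\ge\eps$, then \eqref{index} is clear. Otherwise, it consists of a segment in $M$ and two outgoing tails, or just of two outgoing tails starting at the point where $\rho$ is minimal. Each tail $[0,L]$ has $L\ge2/\kappa$. On it, $K\le\Lambda$, and $K=-\kappa^2$ for $t\ge1/\kappa$. Set
\[
J=\int_0^L|y'|^2+\kappa^2\int_{1/\kappa}^L|y|^2.
\]
For $t\le1/\kappa$, compare $y(t)$ with $y(t')$, and average over $t'\in[1/\kappa,2/\kappa]$. This gives $|y(t)|^2\le4J/\kappa$, and therefore $\int_0^L|y|^2\le5J/\kappa^2$. Then
\[
\int_0^L\big(|y'|^2-K|y|^2\big)\ge J-\frac{4\Lambda}{\kappa^2}J\ge\frac J2\ge C_0|y(0)|^2+\frac{\kappa^2}{20}\int_0^L|y|^2.
\]
Adding this, for both tails, to \eqref{mid} proves \eqref{index}. Since $M$ is a disk, the extension is simply connected. Multiplying the metric by $\kappa^2$ completes the proof.
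\end{proof}

\section{The Pestov identity}
For a smooth function $a$ on the circle bundle of a compact surface with boundary, the Pestov identity reads
\begin{equation}\label{P}
\|XVa\|^2-(KVa,Va)+\|Xa\|^2-\|VXa\|^2=\operatorname{Re}(Ta,Va)_{\partial SM},
\end{equation}
where $T$ is the horizontal lift of a suitably oriented unit tangent field of the boundary, see \cite[Chapter~4]{PSU}. For real $a$, it follows from \eqref{str} by integrating $X(X_\perp a\,Va)-X_\perp(Xa\,Va)$. It has been applied on exhaustions of asymptotically hyperbolic manifolds in \cite{GGSU}. We need the following consequence for functions of low regularity.

\begin{proposition}\label{pr_P}
Let $N$ and $c$ be as in Proposition~\ref{pr_ext}. Let $a\in H^1_{\rm loc}(SN)$ and $VXa\in L^2_{\rm loc}(SN)$. Then for almost every $R\ge3$,
\[
c\|Va\|^2+\|Xa\|^2-\|VXa\|^2\le\|Ta\|_R\|Va\|_R,
\]
where the norms on the left are those of $L^2(SM_R)$.
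\end{proposition}

\begin{proof}
For smooth $a$, apply \eqref{index} to $Va$ along each geodesic, and use Santal\'o's formula and \eqref{P}. In general, let $J_\eps$ be a Friedrichs mollifier. Then $J_\eps a\to a$ in $H^1_{\rm loc}$, and
\[
VXJ_\eps a=J_\eps VXa+[V,J_\eps]Xa+V[X,J_\eps]a.
\]
By Friedrichs' lemma, $[V,J_\eps]Xa\to0$ in $L^2_{\rm loc}$, and $[X,J_\eps]a\to0$ in $H^1_{\rm loc}$. So the left side of the inequality converges for every $R$. By Fubini's theorem, along a subsequence, the right side converges for almost every $R$.
\end{proof}

\end{document}
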